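# Four-loop $N_F^3$ QCD corrections to massless identical quark scattering and their all-loop form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the $N_F^L$ and $N_F^{L-1}$ terms of the $L$-loop helicity amplitudes for massless four-quark scattering, for every $L$ and in full colour. The infrared poles and the dependence on the scattering angle are determined to all orders. The remaining constants are fixed by the $\overline{\rm MS}$ gluon self-energy, which is known through four loops. We thereby obtain the complete $N_F^3$ part of the four-loop finite remainder for $qq\to qq$ and $q\bar q\to q\bar q$, in terms of polylogarithms. The main new ingredient is a closed formula for the on-shell quark–gluon vertex containing a quark triangle and two gluon propagators of arbitrary power.

## 1 Introduction

Quark–quark scattering dominates the production of the hardest jets at hadron colliders, and its virtual corrections are needed at each new order of the jet cross section.

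Anastasiou, Glover, Oleari and Tejeda-Yeomans computed the interference of the tree and two-loop amplitudes for distinct and identical quarks [1]. The two-loop helicity amplitudes followed [2], and Caola et al. obtained the complete three-loop amplitudes [3]. Their QED counterparts are also known [4]. At four loops there are results for propagators [5], form factors [6] and a large set of planar four-point integrals [7]. To our knowledge, the four-loop finite remainder for four quarks has not been computed beyond the trivial $N_F^4$ term.

The large-$N_F$ expansion gives access to every loop order [8]. It has been applied to the cusp anomalous dimension [9], the quark form factor [10] and the ultraviolet renormalons of abelian four-fermion scattering [11]. The work closest to ours is Bargieła's [12], which treats the bare gluon propagator and the bare Bethe–Salpeter kernel to all loops at subleading order in $1/N_F$. For the on-shell amplitude one needs the two-loop vertex with a quark triangle and two bubble chains. One must also renormalise and remove the infrared poles at each order.

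Here we carry out these steps. The result extends the coefficients called $D$, $E$ and $F$ in [1] to any number of loops, and is fully explicit at four loops, one order beyond [3]. Lower powers of $N_F$ are not computed. From five loops on, the formula needs the corresponding angle-independent coefficient of the gluon self-energy as input.

Section 2 fixes the notation and lists the diagrams, which are evaluated in Section 3. Section 4.1 derives the infrared poles. Section 4.2 gives the finite remainder and compares it with known results. Section 5 is a summary.

## 2 Notation

Consider $q(p)+q'(r)\to q(p')+q'(r')$ in $D=4-2\epsilon$ dimensions, with four-dimensional external states. With $\alpha_s$ the $\overline{\rm MS}$ coupling, set
$$a=\frac{\alpha_s}{4\pi},\qquad \beta=-\tfrac23N_F,\qquad b=\beta a,\qquad S=\frac st,\qquad U=\frac ut .$$
The colour structures are
$$\mathbf C_0=T^a\otimes T^a,\quad \mathbf C_s=T^bT^a\otimes T^bT^a,\quad \mathbf C_u=T^bT^a\otimes T^aT^b=\mathbf C_s+\tfrac12C_A\mathbf C_0 .$$
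We write the amplitude as $4\pi\alpha_s\mathcal T_h\,\mathbf m_h(s,t,u)$, where $\mathcal T_h$ is the colour-stripped tree and $\mathbf m_h=\mathbf C_0+O(a)$. The label $h=\pm$ denotes equal or opposite helicities on the two quark lines. For identical quarks one subtracts the same expression with the outgoing quarks exchanged. The finite remainder is defined by $\mathbf m=\mathbf Z\,\mathbf m^{\rm fin}$, where $\mathbf Z-1$ contains only poles [13].

We calculate with Euclidean momenta and set $q=p'-p$, $q^2=-t=\mu^2=1$. In Landau gauge, summing quark bubbles replaces the bare coupling $a_0$ on each gluon line by $\bar a(k^2)$, where
$$\frac1{\bar a(k^2)}=\frac1{a_0}-\frac{\beta d_\epsilon}{\epsilon\,(k^2)^{\epsilon}},\qquad d_\epsilon=\frac{6e^{\gamma\epsilon}\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2}{\Gamma(4-2\epsilon)} .$$
At leading order $1/a_0=1/a+\beta/\epsilon$. We put $\bar a=\bar a(1)$ and $\bar b=\beta\bar a$. In four dimensions $\bar a=a/(1-\frac53b)$.

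At fixed $b$, a dressed gluon line is of order $1/N_F$, and a multi-gluon vertex with its quark-loop correction is of order $N_F$. Each loop built from these elements therefore costs $1/N_F$. The $N_F^{L-1}$ terms come from four classes of one-loop diagrams:

- the gluon self-energy;
- the direct and crossed boxes;
- the abelian vertex;
- the non-abelian vertex, including the quark triangle.

External-leg corrections are scaleless.

We evaluate these diagrams with gluon propagators of power $1+v_i$. Let $k$ be the internal quark momentum on the first line, and define
$$k_1=k-p,\quad k_2=p'-k,\quad x_i=k_i^2,\quad \kappa=k^2,\quad c_i=q\cdot k_i,\quad \tau=(e_0\cdot k)^2,$$
where $e_0$ is a unit vector orthogonal to $p$ and $p'$. We also use
$$\langle X\rangle=e^{\gamma\epsilon}\!\int\!\frac{d^Dk}{\pi^{D/2}}\frac{X}{x_1^{1+v_1}x_2^{1+v_2}},\qquad v=v_1+v_2,\quad \eta=v_1v_2,\quad \hat v_i=v_i+\epsilon,$$
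$$g=\frac{e^{\gamma\epsilon}\Gamma(1-\hat v_1)\Gamma(1-\hat v_2)\Gamma(1+v+\epsilon)}{\Gamma(1+v_1)\Gamma(1+v_2)\Gamma(1-v-2\epsilon)},\qquad G=\frac{e^{\gamma\epsilon}}{\Gamma(1-\epsilon)} .$$
For diagrams with one gluon, its power is $1+v$ and $\hat v=v+\epsilon$.

Let $\mathcal C_1$ and $\mathcal C_2$ denote the replacement $x_i^{-v_i}\to\bar a(x_i)$ on one or two lines, order by order in $b$. Each power of $b$ acts as a finite difference of step $\epsilon$ in $v_i$. On a function holomorphic at $\epsilon=v_i=0$, the limit $\epsilon\to0$ is therefore
$$\mathcal C_1v^n=n!\,\bar a\,\bar b^n,\qquad \mathcal C_2v_1^mv_2^n=m!\,n!\,\bar a^2\bar b^{m+n}.\tag{1}$$
If $K$ has poles, write $d_\epsilon^{\,v/\epsilon}K=K_2(\epsilon)/\hat v^2+K_1(\epsilon)/\hat v+K_0$ with $K_0$ holomorphic. Let $\mathsf h_n=\sum_{j\le n}1/j$. The sums $\sum_j(-1)^j\binom nj(j+1)^{-m}$ equal $1/(n+1)$ for $m=1$ and $\mathsf h_{n+1}/(n+1)$ for $m=2$. Hence, as in [8,10],
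$$\mathcal C_1K=a\sum_{n\ge0}b^n\left\{\frac{(-1)^n}{n+1}\left[\frac{K_1}{\epsilon^{n+1}}+\frac{\mathsf h_{n+1}K_2}{\epsilon^{n+2}}\right]+\partial_v^nK_0\big|_{v=\epsilon=0}\right\}+O(\epsilon).\tag{2}$$

## 3 Evaluation of the diagrams

Write $[\,\cdot\,]$ for $\bar u(p')\cdot u(p)$. The two-gluon quark current, with both Landau projectors included, is
$$\frac{[\not e_2\!\not k\!\not e_1]}{\kappa}-\frac{e_1\!\cdot\! k_1}{x_1}[\not e_2]+\frac{e_2\!\cdot\! k_2}{x_2}[\not e_1]-\frac{(e_1\!\cdot\! k_1)(e_2\!\cdot\! k_2)}{x_1x_2}[\not k].\tag{3}$$

### 3.1 Boxes

By (3), the boxes contribute to $a\,\mathbf m_h$ the term
$$\mathcal C_2\Big[\mathbf C_sB_h(S)-\mathbf C_uB_{-h}(U)-\tfrac12C_A\mathbf C_0\Big\langle\frac1{x_1}+\frac1{x_2}-\frac{\tau}{x_1x_2}\Big\rangle\Big],\tag{4}$$
where $B_h$ is the Feynman-gauge direct box divided by the tree.

Let $k'=r-k_1$ and $\kappa'=k'^2$. Whenever a gluon is collinear to an adjacent external quark, the numerator of $B_h$ reduces to $4k\cdot k'=2(S-\kappa-\kappa')$ in any dimension. The difference between the two numerators therefore has a convergent integral, which may be evaluated at $\epsilon=0$. For $h=+$ it then vanishes by the Fierz identity.

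The scalar box with arbitrary powers is known [14]. Its Mellin–Barnes form is
$$\Big\langle\frac S{\kappa\kappa'}\Big\rangle=e^{\gamma\epsilon}\!\int\!\frac{dz}{2\pi i}\,S^z\,\frac{\Gamma(z)^2\Gamma(1-z)\Gamma(1+v+\epsilon+z)\Gamma(-\hat v_1-z)\Gamma(-\hat v_2-z)}{\Gamma(1+v_1)\Gamma(1+v_2)\Gamma(-v-2\epsilon)} .\tag{5}$$
Move the contour to ${\rm Re}\,z=-\frac12$ and call the remaining integral $-(v+2\epsilon)g\mathcal H$. The function $\mathcal H$ is holomorphic at the origin. The residue at $z=0$ and $\langle1/\kappa\rangle=g/(\hat v_1\hat v_2)$ give
$$B_+=2g\sum_{i=1,2}\Big[\frac1{\hat v_i^2}-\frac{\ell+\Xi}{\hat v_i}\Big]-2(v+2\epsilon)g\mathcal H,\tag{6}$$
where $\ell=\ln S$ and $\Xi=\psi(1)+\psi(1+v+\epsilon)-\psi(1-\hat v_1)-\psi(1-\hat v_2)$.

Now set $\epsilon=0$ and $\vartheta=S\partial_S$. Shifting $z$ by one unit in (5) gives
$$(1+S)\,\vartheta\mathcal H=W,\qquad (\vartheta+v)W+\eta\mathcal H=-\ell-\Xi .\tag{7}$$
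The integral $\mathcal H$ vanishes as $S\to\infty$ and converges for $|\arg S|<3\pi$, so $W=0$ at $\ell=\pm i\pi$. These conditions determine every Taylor coefficient of $W$ and $\mathcal H$ in terms of harmonic polylogarithms of $x=-1/S$.

For $h=-$ the numerator is $4\not k'\otimes\not k$. After Feynman parametrisation, $B_-/2$ is (5) weighted by $(1-\alpha)(1-\alpha')$, minus the six-dimensional box. Here $\alpha,\alpha'$ are the parameters of the quark lines. Inside (5) the weight becomes $1+2z/v-z^2/[v(1-v)]$. The six-dimensional box corresponds to the factor $z/[v(1-v)]$, with the residue at $z=0$ omitted. Thus
$$B_--B_+=-\frac{2g}{1-v}\,(1-2v-\vartheta)\frac{W}{1+S}.\tag{8}$$

To expand these formulae we use
$$g=1-2\zeta_3v\eta-2\zeta_5v\eta(v^2-\eta)+\dots,$$
$$\Xi=2\zeta_2v-2\zeta_3\eta+\zeta_4v(2v^2-3\eta)-2\zeta_5\eta(2v^2-\eta)+\dots$$
Solving (7) and writing $\mathcal C_2(gW)=\bar a^2\sum\omega_n\bar b^n$, we find
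$$\begin{aligned}
\omega_0&=-\tfrac12(\ell^2+\pi^2),\qquad \omega_1=\tfrac13\ell(\ell^2+\pi^2),\\
\omega_2&=-\tfrac14\ell^4-3\zeta_2\ell^2+2\zeta_3\ell-\tfrac{39}2\zeta_4+\omega_0{\rm Li}_2(x)-2\ell\,{\rm Li}_3(x)-3{\rm Li}_4(x),\\
\omega_3&=\tfrac15\ell^5+4\zeta_2\ell^3+42\zeta_4\ell+8\zeta_5+16\zeta_2\zeta_3+2\omega_1{\rm Li}_2(x)+(2\ell^2-4\zeta_2){\rm Li}_3(x)-8{\rm Li}_5(x).
\end{aligned}\tag{9}$$

### 3.2 Vertices

The vertices contribute $2\bar a\,[(C_F-\frac12C_A)\,\mathcal C_1V_F+V_A]\,\mathbf C_0$ to $a\,\mathbf m_h$. The abelian part is the usual form-factor integral [10],
$$V_F=-\frac{2e^{\gamma\epsilon}\Gamma(1-\hat v)^2\Gamma(1+\hat v)}{\hat v^2\,\Gamma(3-\hat v-\epsilon)}\big[(1-\epsilon)(2-\epsilon)+\epsilon\hat v(2-\epsilon-\hat v)\big].\tag{10}$$

For $V_A$ we need the quark triangle with transverse polarisations $e_0,e_1,e_2$ and virtualities $x_0=q^2,x_1,x_2$. Its $d^{abc}$ part vanishes by Furry's theorem. Let $l_i$ be the momentum of the propagator opposite gluon $i$. For $j\ne i$ put $\lambda_i=e_i\cdot l_j$ and $E_i=e_i\cdot(l_i-l_j)$, so that $(E_0,E_1,E_2)=(e_0\cdot k,\,e_1\cdot q,\,-e_2\cdot q)$. One quarter of the Dirac trace is
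$$4\lambda_0\lambda_1\lambda_2-E_0E_1E_2+\sum_{\rm cyc}\Big\{\tfrac12(e_j\!\cdot\! e_k)\big[\lambda_i(x_j+x_k-x_i-2l_i^2)+E_i(l_j^2+l_k^2-x_i)\big]-\lambda_iE_jE_k\Big\}.$$
The term $\lambda_il_i^2$ integrates to zero. In the other terms the Feynman shift gives $\lambda_i\to e_i\cdot l-\alpha_iE_i$ and $l_i^2\to l^2+\partial\Delta/\partial\alpha_i-\Delta$, where $\Delta=\sum_{\rm cyc}x_i\alpha_j\alpha_k$. Adding the tree vertex, we obtain $\sum_{\rm cyc}\mathcal A_i(e_j\cdot e_k)E_i+\mathcal EE_0E_1E_2$ with
$$\mathcal A_i=\frac1{a_0}-3\beta e^{\gamma\epsilon}\Gamma(\epsilon)\!\int\! d\alpha\,\frac{1-\epsilon-\alpha_i}{\Delta^{\epsilon}},\qquad \mathcal E=6\beta e^{\gamma\epsilon}\Gamma(1+\epsilon)\!\int\! d\alpha\,\frac{\alpha_0\alpha_1\alpha_2}{\Delta^{1+\epsilon}},\tag{11}$$
where $\int d\alpha\,1=\frac12$. Contraction with (3) gives
$$V_A=-C_A\,\mathcal C_2\Big\langle\sum_{i=0}^2\mathcal A_iN_i+\mathcal EN_E\Big\rangle,\tag{12}$$
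$$N_0=-\tau\Big(\frac{D-2}\kappa+\frac{1+x_1+x_2}{2x_1x_2}\Big),\quad N_1=1-\frac{x_2}\kappa-\frac{c_1}{x_1}+\frac{c_1\tau}{x_1x_2},\quad N_E=\tau\Big(\frac1\kappa+\frac{c_1c_2}{x_1x_2}\Big).$$
Here and below, quantities with index 2 follow by $1\leftrightarrow2$.

### 3.3 The quark triangle with two chains

In this subsection $\epsilon=0$. As for any correlator of three conformal currents [15], the form factors are integrals of three Bessel functions. Define
$$\phi(y)=\int\!\frac{dz}{2\pi i}\,y^z\,\Gamma(-z)\Gamma(1-z),\qquad \Phi=\lim_{\delta\to0}\Big[\frac1\delta-2\gamma-\int_0^\infty\! dy\,y^{\delta-1}\prod_{i=0}^2\phi(x_iy)\Big].$$
With $\theta_i=x_i\partial/\partial x_i$, the Mellin–Barnes representation of (11) gives
$$\mathcal A_i=\frac1{\bar a}+\beta\big(1+\tfrac12\theta_i\big)\Phi,\qquad x_i\mathcal E=-\beta\,\theta_i(\theta_i-1)\Phi,\qquad \sum_i\theta_i\Phi=1.\tag{13}$$
The bracket in (12) is thus $\langle\sum N_i\rangle/\bar a+\beta\Psi$. Our task is to compute $\Psi(v_1,v_2)$.

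**Reduction.** Put $\nu=(1-v)(2-v)$. The one-loop bubble and on-shell triangle formulae give:

| $N$ | $\langle N\rangle/g$ | $N$ | $\langle N\rangle/g$ |
|---|---|---|---|
| $1$ | $p_0=\frac1{v(1-v)}$ | $c_1/x_1$ | $p_1=\frac1{(1+v_1)(1-v)}$ |
| $2\tau/\kappa$ | $t_0=\frac1{v\nu}$ | $1-x_2/\kappa$ | $t_1=\frac1{v_1(1-v)}$ |
| $2\tau/(x_1x_2)$ | $q_0=\frac1{(1+v_1)(1+v_2)(1-v)}$ | $2\tau/x_1$ | $q_1=\frac{1-v_2}{(1+v_1)v\nu}$ |

We use capitals $P_i,T_i,Q_i$ for the corresponding integrals $\langle N\Phi\rangle/g$. The values of $\langle N_i\rangle/g$ are
$$n_0=-t_0-\tfrac14(q_0+q_1+q_2),\qquad n_1=t_1-p_1+\tfrac14(q_0-q_1+q_2).$$
Eliminate $\theta_0$ with (13). In $N_E$ write $4c_1c_2=1-(x_1-x_2)^2$ and apply (13) to $(x_1-x_2)\mathcal E$. The terms free of $\Phi$ contribute $-\frac18(q_1+q_2)$ to $\Psi/g$.

A Mellin component $x_1^{z_1}x_2^{z_2}$ of $\Phi$ contributes $gR$. In it, $g$ and the functions $n_i,p_i,t_i,q_i$ are evaluated at $w_i=v_i-z_i$. With $z=z_1+z_2$,
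$$\begin{aligned}
R&=\big(1-\tfrac z2\big)n_0+\sum_{i=1,2}\big(1+\tfrac{z_i}2\big)n_i-z(z+1)\big(\tfrac{t_0}2+\tfrac{q_0}8\big)-\tfrac18(z_1-z_2)(z-1)(q_1-q_2)\\
&=\sum_{i=1,2}\Big[\tfrac{2+v_i}2t_i-\tfrac{4+v_i}4p_i+\sigma_iq_i\Big]+\tfrac{1-2v}4p_0-\tfrac{v(v+3)}8q_0-\tfrac{6-4v+v^2}2t_0,
\end{aligned}\tag{14}$$
where $8\sigma_1=(1-v_2)(4-v_2)-v_1(1+v_1)$. The second line is a partial-fraction identity. Its coefficients do not depend on $z_i$, so the Mellin integration turns $p,t,q$ into $P,T,Q$.

The terms with $t_i-p_i$ converge for ${\rm Re}\,v_i<0$, and the rest for small ${\rm Re}\,v>0$. The reduction holds for each group separately, and the results are then continued analytically.

The angular average of $2\tau/\kappa+x_1(1-x_2/\kappa)-c_1$ at fixed $x_i$ vanishes. Multiplying it by $\mathcal E$ and reducing in the same way gives
$$v_i(v_i-1)T_i-v_i(1+v_i)P_i+\nu T_0-(1-2v)P_0=t_0 .$$
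We use this to eliminate $T_1$ and $T_2$. With $\rho_i=\frac{2+v_i}{2v_i(1-v_i)}$ and $O_i=2v_iP_i+(1-2v)P_0$,
$$\frac\Psi g=(\rho_1+\rho_2)(\nu T_0-t_0)-\frac{6-4v+v^2}2T_0-\frac{v(v+3)}8Q_0+\sum_{i=1,2}\Big[\big(\tfrac18-\rho_i\big)O_i+\sigma_iQ_i-\frac{q_i}8\Big].\tag{15}$$

**The integrals $O_i$ and $Q_i$.** Let $\phi_i=\phi(x_iy)$, so that $y\ddot\phi_i=x_i\phi_i$. Integrating the $y$-derivative of $(y\dot\phi_i-\phi_i)(\dot\phi_j\phi_k-\phi_j\dot\phi_k)$ gives
$$(x_j-x_k)(\theta_i-1)\Phi+x_i(\theta_j-\theta_k)\Phi=x_k\ln x_k-x_j\ln x_j .$$
Let $\Lambda=x_1x_2-(k_1\cdot k_2)^2$. At $x_0=1$ these relations and $\sum\theta_i\Phi=1$ imply
$$k_2\cdot\frac{\partial\Phi}{\partial k_2}=1+\Big(1-\frac{2c_1}{x_1}\Big)\Phi-\frac{x_2}{x_1}\ln x_2,\qquad \theta_0\frac{\Lambda^{3/2}\Phi}{x_0}=\frac{\sqrt\Lambda}2\Big(\sum_{i=1,2}c_ix_i\ln x_i-k_1\!\cdot\! k_2\Big).$$
Integrate the first by parts in $k_2$. Integrate the second by parts in $x_1,x_2$, using $d^4k\propto\sqrt\Lambda\,dx_1dx_2$ and $\tau\to\Lambda/3$. The results are
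$$gO_1=\Big\langle\frac{x_2}{x_1}\ln x_2-1\Big\rangle,\qquad 3vgQ_0=\Big\langle\frac{2\Lambda+k_1\cdot k_2-\sum c_ix_i\ln x_i}{x_1x_2}\Big\rangle .$$
Each logarithm is a derivative with respect to an index. Put
$$v_0=-v,\qquad \chi_i=\psi(1+v_i)+\psi(1-v_i)+2\gamma,\qquad X_i=\chi_i-\chi_0 .$$
Then
$$\begin{aligned}
O_1&=\frac1{v^2}-\frac1{v(1-v)}+\frac{1-v_1}{(1+v_1)(1-v)^2}-\frac{v_2(1-v_2)X_2}{v_1(1+v_1)v(1-v)},\\
\frac{Q_0}{q_0}&=\frac{v_1(1-v_1^2)X_1+v_2(1-v_2^2)X_2}{3v\eta}-\frac{2+v}{3(1-v)},\\
\frac{Q_1}{q_1}&=\frac1v-\frac1{1-v}-\frac1{2-v}+\frac13+\frac{5-2v-2v_2+(1-v_1^2)X_1}{3(1-v)(1-v_2)}-\frac{v_2(2-v_2)X_2}{3v_1(1-v)} .
\end{aligned}\tag{16}$$
The last line follows because $gQ_1$ is $gQ_0$ at $v_2\to v_2-1$.

**The integral $T_0$.** For $i=0,1,2$ let $F_i={}_2F_1(v_i,-v_i;1;\xi)$ and $H_i=\xi F_i'/v_i$. Then $(1-\xi)H_i'=-v_iF_i$, and $H_i\to v_iF_i(1)[\ln(1-\xi)+\chi_i]$ as $\xi\to1$.

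With $w_0=-w_1-w_2$, the Mellin kernel factorises:
$$g\,t_0=-\frac1{w_0(1+w_0)(2+w_0)}\prod_{i=0}^2\frac{\Gamma(1-w_i)}{\Gamma(1+w_i)} .$$
At fixed $y=(1-\xi)/\xi$, each of the three Mellin integrals is a Barnes integral. For $w=v_i-z$,
$$\int\!\frac{dz}{2\pi i}\,y^z\,\frac{\Gamma(-z)\Gamma(1-z)\Gamma(1-w)}{\Gamma(1-v_i)^2\,\Gamma(1+w)}\Big\{1,\frac1w,\frac1{1+w}\Big\}=\xi^{-v_i}\Big\{\xi(F_i+yH_i),\frac{F_i}{v_i},\frac{v_iF_i+yH_i}{v_i(1+v_i)}\Big\}.$$
A unit shift of $z$ replaces $z(z-1)/[w(1+w)(2+w)]$ by $-y/(1+w)$, which removes the denominator $2+w_0$.

The regulator $\delta$ shifts $v_0$ to $v_0-\delta$ and supplies a factor $(1-\xi)^\delta$. Let $\mathcal S[X]$ be $\int_0^1X\,d\xi$ divided by $F_0(1)F_1(1)F_2(1)$, with the endpoint term $\ln(1-\xi)$ dropped. Taking $\delta\to0$ gives
$$\frac{T_0}{t_0}=\frac1v-\frac1{1-v}-\frac1{2-v}-\chi_0+\frac{\mathcal S[\mathcal I]}{1-v},$$
$$\mathcal I=\frac{(F_1+yH_1)(F_2+yH_2)}{1-\xi}\Big\{y\big[1+(1-2v)\xi\big]H_0-\big[v+(1-2v)\xi\big]F_0\Big\}.$$
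Put $\varpi=(1-v_1)(1-v_2)$ and $\mathcal I_k=F_0F_1F_2/(1-\xi)+H_iH_jF_k/\xi$. Direct differentiation verifies
$$\mathcal I=\frac{d\mathcal G}{d\xi}-(1-v)\mathcal I_0+\big(\tfrac12-\varpi\big)\sum_{k=0}^2v_k\mathcal I_k+\varpi\,\frac{(F_1F_2-H_1H_2)H_0}\xi,$$
$$\begin{aligned}\mathcal G={}&F_0F_1F_2-(1-\xi)(F_0+H_0)(F_1-H_1)(F_2-H_2)+\tfrac12yH_1H_2(vF_0-yH_0)\\&-yH_0\big[(1-\tfrac{v_1}2)F_1H_2+(1-\tfrac{v_2}2)H_1F_2+(\eta-v)H_1H_2\big].\end{aligned}$$
The total derivative contributes $\mathcal S[\mathcal G']=1$. Integrating $(H_iF_jF_k)'$ gives $v_j\mathcal S[\mathcal I_k]+v_k\mathcal S[\mathcal I_j]=v_i\chi_i$. These three equations imply
$$\mathcal S[\mathcal I_0]=\frac{v_1^2X_1+v_2^2X_2}{2\eta}-\chi_0,\qquad \sum_kv_k\mathcal S[\mathcal I_k]=-v_1X_1-v_2X_2 .$$
Therefore
$$\frac{T_0}{t_0}=\frac1v-\frac1{2-v}-\frac{v_1^2X_1+v_2^2X_2}{2\eta}+\frac{\varpi M+(\varpi-\frac12)(v_1X_1+v_2X_2)}{1-v},\tag{17}$$
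where $M=\mathcal S[(F_1F_2-H_1H_2)H_0/\xi]$. Equations (15)–(17) determine $\Psi$ for arbitrary $v_1,v_2$.

**Expansion.** The functions $F_i=1-v_i^2{\rm Li}_2(\xi)+\dots$ and $H_i=v_i\ln(1-\xi)+\dots$ expand in harmonic polylogarithms. All Taylor coefficients of $M$ are thus multiple zeta values, and
$$M=v\big[\zeta_2+(3v^2-\tfrac{17}2\eta)\zeta_4+\dots\big],\qquad \chi_i=-2\zeta_3v_i^2-2\zeta_5v_i^4-\dots$$
The terms of (15) free of $M$ and $X_i$ sum to
$$-\frac{3(1+v)}{4v^2}-\frac1{3(1-v)}-\frac7{12(2-v)}-\frac3{4(2-v)^2}-\frac v{\eta(1-v)^2}+\frac{2+v}{4(1+v+\eta)}\Big[\frac3{(1-v)^2}+\frac1{(2-v)^2}\Big].$$
The subscript "reg" will mean that we remove the ultraviolet pole at $v=0$, here $-\frac34(v^{-2}+v^{-1})$, and then all monomials with a negative power of $v_1$ or $v_2$. Through the order needed at four loops,
$$\begin{aligned}
\Psi_{\rm reg}={}&-\tfrac{51}{16}+\tfrac32\zeta_2-4\zeta_3+v\big(-\tfrac{353}{48}+\tfrac54\zeta_2+\tfrac{17}4\zeta_3+\tfrac12\zeta_4\big)\\
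&+v^2\big(-\tfrac{813}{64}+\tfrac98\zeta_2+\tfrac{21}8\zeta_3+\tfrac92\zeta_4-3\zeta_5-2\zeta_2\zeta_3\big)\\
&+\eta\big(\tfrac{51}8-\tfrac32\zeta_2+\tfrac{41}4\zeta_3-\tfrac{51}4\zeta_4+4\zeta_5\big)+\dots
\end{aligned}\tag{18}$$

## 4 Results

### 4.1 Infrared pole structure

We now isolate the singular parts in $D$ dimensions. What remains of each diagram is holomorphic at $\epsilon=v_i=0$, so it can be taken from Section 3 and summed with (1).

*Boxes.* By (6), the polar part of $B_\pm$ at $\hat v_1=0$ is
$$2G\Big[\frac1{\hat v_1^2}+\frac{2\psi(1-\hat v_2)-\psi(1)-\psi(1-\epsilon)-\ell}{\hat v_1}\Big].$$
The term $\langle1/x_1\rangle$ in (4) has polar part $-G/[(1-\epsilon)\hat v_1]$. Summing the second chain turns $\psi(1-\hat v_2)-\psi(1-\epsilon)$ into $-\mathcal N$, where
$$\mathcal N=\int_0^1dy\,y^{-\epsilon}\,\frac{\bar a(y)-\bar a}{1-y}.$$
The two boxes therefore contain $2C_A\mathbf C_0\,G\mathcal N/\hat v_1$.

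*Abelian vertex.* The polar part of (10) is $-2G[\hat v^{-2}+\varphi/\hat v]$, with $\varphi=\psi(3-\epsilon)-\psi(1)+\epsilon/(1-\epsilon)$.

*Non-abelian vertex, collinear region.* The only term of (12) singular at $\hat v_1=0$ is $-x_2/\kappa$ in $N_1$. On a power of $x_2$ its residue is $G/(1-\hat v_2)=G\int_0^1dy\,y^{-\hat v_2}$. At $x_1=0$, $x_2=y$, equation (11) gives $\mathcal A_1=[1/\bar a-y/\bar a(y)]/(1-y)$. The two vertices thus contribute
$$-2C_A\mathbf C_0\frac G{\hat v_1}\Big[\mathcal N+\frac{\bar a}{1-\epsilon}\Big].$$
The function $\mathcal N$ cancels against the boxes. The same happens at $\hat v_2=0$.

*Non-abelian vertex, ultraviolet region.* For $x_1\simeq x_2=y\to\infty$ only $N_0\mathcal A_0$ survives. Here $N_0\to-(D-1)/D$ on angular average, and $\mathcal A_0\to\partial_y[y/\bar a(y)]$. We subtract this limit for $y>1$. Since $\bar a(y)^2\mathcal A_0=\bar a(y)-y\bar a'(y)$, integration by parts turns the subtracted term into
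$$C_A\mathbf C_0\,\bar a\,r_\epsilon\,\mathcal C_1\Big[\frac{1-\epsilon}{\hat v}+1\Big],\qquad r_\epsilon=\frac{(3-2\epsilon)G}{(1-\epsilon)(2-\epsilon)} .$$

In the sum the double poles proportional to $C_A$ cancel. The coefficient of $C_A\mathbf C_0G/\hat v$ is
$$2\psi(1)-2\psi(1-\epsilon)+\frac1{1-\epsilon}+2\varphi-\frac4{1-\epsilon}+\frac{3-2\epsilon}{2-\epsilon}=\frac{r_\epsilon}G .$$
These singular terms and the whole abelian vertex therefore combine into $\bar a\,\mathcal C_1\mathbf K$, where
$$\mathbf K=\Big[2C_FV_F+C_A\Big(\frac{r_\epsilon}{\hat v}+r_\epsilon-V_F^{\rm reg}\Big)\Big]\mathbf C_0-\frac{4G}{\hat v}\big(\mathbf C_s\ln S-\mathbf C_u\ln U\big),\tag{19}$$
and $V_F^{\rm reg}$ is $V_F$ without its polar part.

The full gluon propagator contributes $Z_aZ_3\,a\,\mathbf C_0/(1+\Pi)$, with $\Pi$ the renormalised self-energy. In Landau gauge $Z_aZ_3=\tilde Z_3^{-2}$, where $\tilde Z_3$ renormalises the ghost field [5]. The ghost self-energy with one chain has the ultraviolet pole $-C_Ar_\epsilon/(2\hat v)$. Hence $Z_aZ_3-1$ removes exactly the poles generated by $r_\epsilon/\hat v$ in (19), at every loop order.

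The remaining poles have the dipole form [13]. Restoring $\mu$, equation (2) gives the anomalous dimension
$$\mathbf\Gamma\mathbf C_0=2\gamma_K\Big[C_F\mathbf C_0\ln\frac{-t}{\mu^2}-\mathbf C_s\ln S+\mathbf C_u\ln U\Big]+4\gamma_q\mathbf C_0,\tag{20}$$
$$\gamma_K=4af(-b),\qquad \gamma_q=-2C_Fa\sum_{n\ge0}(-b)^n\,[\epsilon^{n+1}]\big\{f(\epsilon)\,(\epsilon\varphi+\ln d_\epsilon+\mathsf h_{n+1})\big\},$$
where $f=G/d_\epsilon$ and $[\epsilon^m]$ extracts a coefficient. This $\gamma_K$ is the known large-$N_F$ result [9].

### 4.2 Finite contributions

The tree three-gluon vertex and the last term of (4) combine into
$$\Theta=g\Big[\frac3{v\nu}-\frac{3+v}{2(1-v)}\sum_{i=1,2}\frac1{v_i(1+v_i)}-\frac{6+v}{4(1+v_1)(1+v_2)\nu}\Big],$$
whose ultraviolet pole is $3/(2v)$. Collecting all terms gives our **main result**. At $\mu^2=-t$, to all loops and up to relative corrections of order $1/N_F^2$,
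$$\boxed{\,a\,\mathbf m_h^{\rm fin}=\frac{a\,\mathbf C_0}{1+\Pi}+\bar a\,[\epsilon^0]\,\mathcal C_1\mathbf K+\mathcal C_2\Big[\mathbf C_sB_h(S)-\mathbf C_uB_{-h}(U)+C_A\mathbf C_0(\Theta-2\bar b\Psi)\Big]_{\rm reg}}\tag{21}$$

The only external input is $\Pi=-\frac53b+a\sum_nb^n(C_A\pi_n^A+C_F\pi_n^F)$. Appendix A.1 of [5], in Landau gauge and with $T_Fn_f=-\frac34\beta$, gives

| $n$ | $\pi_n^A$ | $\pi_n^F$ |
|---|---|---|
| 0 | $-\frac{97}{36}$ | $0$ |
| 1 | $-\frac{177}{16}-6\zeta_3$ | $-\frac{55}4+12\zeta_3$ |
| 2 | $-\frac{10499}{432}-16\zeta_3$ | $-\frac{3701}{72}+38\zeta_3$ |
| 3 | $-\frac{113743}{3456}-\frac{535}8\zeta_3-\frac98\zeta_4+10\zeta_5$ | $-\frac{196513}{864}+\frac{809}6\zeta_3+60\zeta_5$ |

Equations (1), (2) and (18) give the other ingredients through four loops:
$$\begin{aligned}
\tfrac1a[\epsilon^0]\,\mathcal C_1\tfrac G{\hat v}={}&\tfrac{14}9b+\big(\tfrac{116}{81}+\tfrac23\zeta_3\big)b^2+\big(\tfrac{163}{81}+\tfrac56\zeta_3-\tfrac34\zeta_4\big)b^3,\\
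\tfrac1a[\epsilon^0]\,\mathcal C_1\tfrac{r_\epsilon}{\hat v}={}&\tfrac54+\tfrac{45}{16}b+\big(\tfrac{751}{432}+\zeta_3\big)b^2+\big(\tfrac{11755}{3456}+\tfrac58\zeta_3-\tfrac98\zeta_4\big)b^3,\\
\tfrac1a[\epsilon^0]\,\mathcal C_1V_F={}&\zeta_2-8-\big(\tfrac{4085}{216}+\tfrac{23}6\zeta_2+\tfrac13\zeta_3\big)b-\big(\tfrac{190931}{5832}+\tfrac{206}9\zeta_2+\tfrac{104}{27}\zeta_3+\tfrac{47}6\zeta_4\big)b^2\\
&-\big(\tfrac{1865531}{15552}+\tfrac{9883}{108}\zeta_2+\tfrac{13}9\zeta_3+\tfrac{761}{12}\zeta_4-\tfrac{53}{20}\zeta_5+\tfrac32\zeta_2\zeta_3\big)b^3,
\end{aligned}$$
$$\begin{aligned}
\tfrac1{\bar a}\mathcal C_1\big(\tfrac32-V_F^{\rm reg}\big)&+\tfrac1{\bar a^2}\mathcal C_2(\Theta-2\bar b\Psi)_{\rm reg}=\tfrac{11}2+2\zeta_2+\big(\tfrac{59}8+8\zeta_3\big)\bar b\\
&+\big(\tfrac{547}{24}+2\zeta_2-2\zeta_3+5\zeta_4\big)\bar b^2+\big(\tfrac{1265}{16}+12\zeta_2+8\zeta_3+3\zeta_4+28\zeta_5+24\zeta_2\zeta_3\big)\bar b^3 .
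\end{aligned}$$

The coefficient of $a^{n+1}$ in $\mathbf m_h^{\rm fin}$ is then
$$\big(\tfrac53\beta\big)^{n+1}\mathbf C_0+\beta^n\Big[(C_AR_n^A+C_FR_n^F)\mathbf C_0+\mathbf C_sY_n^h(S)-\mathbf C_uY_n^{-h}(U)\Big]+O(N_F^{n-1}).\tag{22}$$
**The case $n=3$ is the four-loop result.** The constants are
$$\begin{aligned}
R_0^A&=\tfrac{85}9+2\zeta_2,\qquad R_1^A=\tfrac{2735}{54}+\tfrac{20}3\zeta_2+14\zeta_3,\qquad R_2^A=\tfrac{85981}{432}+\tfrac{56}3\zeta_2+75\zeta_3+5\zeta_4,\\
R_3^A&=\tfrac{11379101}{15552}+\tfrac{1684}{27}\zeta_2+\tfrac{601}2\zeta_3+\tfrac{109}3\zeta_4+18\zeta_5+24\zeta_2\zeta_3,\\
R_0^F&=-16+2\zeta_2,\qquad R_1^F=-\tfrac{1370}{27}-\tfrac{13}3\zeta_2-\tfrac{38}3\zeta_3,\\
R_2^F&=-\tfrac{441631}{5832}-53\zeta_2-\tfrac{2344}{27}\zeta_3-\tfrac{47}3\zeta_4,\\
R_3^F&=-\tfrac{518113}{34992}-\tfrac{14653}{54}\zeta_2-\tfrac{61411}{162}\zeta_3-\tfrac{2753}{18}\zeta_4-\tfrac{547}{10}\zeta_5-3\zeta_2\zeta_3 .
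\end{aligned}$$

For the angular functions, note that multiplying a homogeneous polynomial of degree $n$ by $v$ multiplies its image under $\mathcal C_2$ by $(n+2)\bar b$. From (9) define
$$\Omega_n=\sum_{m=0}^n\binom{n+1}{m+1}\big(\tfrac53\big)^{n-m}\omega_m,\qquad \tilde\Omega_n=\Omega_n+(n+1)\tilde\Omega_{n-1},\qquad \Omega_{-1}=\tilde\Omega_{-1}=0 .$$
Equations (6) and (8) then give
$$Y_n^+=\Upsilon_n-2(n+1)\int_0^x\frac{dx'}{1-x'}\,\Omega_{n-1},\qquad Y_n^-=Y_n^++\frac{2\tilde\Omega_n}{(1+S)^2}+\frac{2\vartheta\tilde\Omega_n-4\Omega_n}{1+S},\tag{23}$$
$$\begin{aligned}
\Upsilon_0&=-8\zeta_2,\qquad \Upsilon_1=-\tfrac{80}3\zeta_2-\tfrac{56}9\ell,\qquad \Upsilon_2=-\tfrac{200}3\zeta_2-52\zeta_4+\big(\tfrac{64}3\zeta_3-\tfrac{1304}{81}\big)\ell,\\
\Upsilon_3&=-\tfrac{4000}{27}\zeta_2-\tfrac{1040}3\zeta_4+32\zeta_5+192\zeta_2\zeta_3+\big(\tfrac{1370}9\zeta_3+3\zeta_4-\tfrac{8476}{243}\big)\ell .
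\end{aligned}$$
The integral in (23) is done term by term. For a polynomial $P$,
$$\int_0^x\frac{dx'}{1-x'}\,P(\ell)\,\{1,{\rm Li}_m(x')\}=\sum_{j\ge0}P^{(j)}(\ell)\,\{{\rm Li}_{j+1}(x),{\rm Li}_{j+1,m}(x)\},$$
where ${\rm Li}_{j,m}(x)=\sum_{n_1>n_2>0}x^{n_1}n_1^{-j}n_2^{-m}$.

Other values of $\mu$ follow from $d(a\mathbf m^{\rm fin})/d\ln\mu=\mathbf\Gamma\,a\mathbf m^{\rm fin}$, with (20) and the beta function [16],
$$\frac{d(1/a)}{d\ln\mu^2}=\beta+C_A\big(\tfrac{11}3+5b+\tfrac{79}{24}b^2-\tfrac{53}{72}b^3\big)+C_F\big(3b+\tfrac{11}4b^2-\tfrac{77}{36}b^3\big)+\dots$$

#### 4.2.1 The process $qq\to qq$

The $t$- and $u$-channel amplitudes interfere only for $h=+$. Projection on the exchanged tree amounts to
$$\mathbf C_0\to1,\qquad \mathbf C_s\to-\frac{N^2+1}{2N},\qquad \mathbf C_u\to-\frac1{2N} .$$
Let $m^{(L)}(s,t,u)$ be the resulting $L$-loop coefficient. In the normalisation of [1], which expands in $\alpha_s/2\pi$, the finite tree–$L$-loop interference is
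$${\cal F}inite^{(L)}_{ut}=-2^{2-L}\,\frac{N^2-1}N\,\frac{s^2}{ut}\,{\rm Re}\big[m^{(L)}(s,t,u)+m^{(L)}(s,u,t)\big],\tag{24}$$
with both terms evolved to the same $\mu$. At four loops and $\mu^2=-t$,
$$m^{(4)}=\Big(\frac{10N_F}9\Big)^4-\frac{4N_F^3}{27}\Big\{N\big[2R_3^A+R_3^F-Y_3^+(S)\big]-\frac1N\big[R_3^F+Y_3^+(S)-Y_3^-(U)\big]\Big\}+O(N_F^2).\tag{25}$$
In $Y(S)$ one has $x=-t/s$ and $\ell=-\ln x-i\pi$. In $Y(U)$ one has $x=-t/u$ and $\ell=\ln(u/t)$.

#### 4.2.2 The process $q\bar q\to q\bar q$

Exchanging $s$ and $u$ gives
$${\cal F}inite^{(L)}_{st}=-2^{2-L}\,\frac{N^2-1}N\,\frac{u^2}{st}\,{\rm Re}\big[m^{(L)}(u,t,s)+m^{(L)}(u,s,t)\big].\tag{26}$$
All branches are fixed by $s\to s+i0$. The required continuation lies inside the domain of convergence of (5).

#### 4.2.3 Comparison with known results

Three comparisons test (21), in addition to the all-order pole cancellations of Section 4.1. All were made analytically.

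1. At one loop, the $C_A$ constant at high energy is $R_0^A-\frac12\Upsilon_0=\frac{85}9+\pi^2$, as in [17].
2. At two loops, we converted (24) to the subtraction scheme of [1] using the $\epsilon^0$ terms of the operators $\boldsymbol I^{(1)}$ and $\boldsymbol H^{(2)}$ in its pole formula. The result reproduces its coefficients $D_{ut}$, $E_{ut}$ and $F_{ut}$ term by term. In particular, the constant $\frac{455}{27}-\frac{25}{18}\pi^2+\frac{49}9\zeta_3$ in $D_{ut}$ tests the leading term of (18).
3. The high-energy logarithms in $\Upsilon_1$ and $\Upsilon_2$ give the terms $-\frac{56}{27}N_F$ and $(\frac{928}{729}-\frac{128}{27}\zeta_3)N_F^2$ of the two- and three-loop gluon Regge trajectory. Both agree with [18].

We have not compared the rest of the $n=2$ term with the ancillary files of [3].

## 5 Summary

Equation (21) gives the two highest powers of $N_F$ in the massless four-quark amplitudes at every loop order, for all helicities and in full colour, in terms of the gluon self-energy. The box equations (7) fix the angular dependence, and (15)–(17) give the non-abelian vertex. The infrared poles take the dipole form at each order.

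At four loops, (22)–(26) give the complete $N_F^3$ finite remainder for distinct and identical quarks. These gauge-invariant terms are one part of the virtual corrections to jet production at N$^4$LO, and can serve to test a future complete calculation. The terms with $N_F^2$ and lower powers require diagrams with two or more dressed loops and remain open.
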